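# Iterated local multiplier algebras: two steps in type I, no bound in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the second local multiplier algebra of a C\*-algebra with an essential postliminal ideal is its injective envelope, as conjectured by Argerami, Farenick and Massey. For separable algebras we prove the converse. We then show that, in general, there is no bound on the length of the tower of iterated local multiplier algebras. In particular, there is a separable primitive AF algebra whose tower increases strictly at every countable ordinal.

## 1. Known results and new results

Ideals are closed and two-sided. The local multiplier algebra $M_{\rm loc}(A)$ is the direct limit of the multiplier algebras $M(K)$ of the essential ideals $K$ of $A$. By Frank and Paulsen [FP], it can be iterated inside the injective envelope $I(A)$. We write
$$A_0=A,\qquad A_{\alpha+1}=M_{\rm loc}(A_\alpha),\qquad A_\lambda=\overline{\bigcup_{\alpha<\lambda}A_\alpha}\quad(\lambda\text{ a limit ordinal}).$$

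The best previous results that I know of are the following.

* Somerset [S] proved that $A_2=I(A)$ for separable postliminal $A$.
* Argerami, Farenick and Massey proved that $A_2=I(A)$ for the Fell algebra of a continuous Hilbert bundle, first over a Stonean space [AFM1] and then over any locally compact Hausdorff space [AFM2, Theorem 6.7]. They conjectured [AFM1, §4] that this holds whenever $A$ has an essential postliminal ideal.
* One has $A_3=A_2$ if $A$ is separable and $\operatorname{Prim}A$ has a dense $G_\delta$ of closed points ([S]; see also [AM3, Theorem 3.2]).
* Ara and Mathieu [AM1] gave the first example with $A_2\ne A_1$, answering a question of Pedersen. Further examples are in [AM2, AM3].

Mathieu's survey [M] ends by observing that no example with $A_3\neq A_2$ appears to be known. I know of no later example.

**Theorem A.** *If a C\*-algebra $A$ has an essential postliminal ideal, then $A_2=I(A)$.*

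**Theorem B.** *For a separable C\*-algebra $A$, the following are equivalent:*

1. *$A$ has an essential postliminal ideal;*
2. *$A_2=I(A)$;*
3. *$A_\alpha$ is an AW\*-algebra for some ordinal $\alpha$.*

**Theorem C.** *There is a separable primitive AF algebra $F$ with the following properties.*

1. *For $A=F$, one has $A_\alpha\subsetneq A_{\alpha+1}$ for every countable ordinal $\alpha$.*
2. *For every infinite cardinal $\kappa$ there is a Stonean space $\Delta$ such that $A=C(\Delta)\otimes F$ satisfies $A_\alpha\subsetneq A_{\alpha+1}$ for every $\alpha<\kappa^+$.*

Theorem A is the conjecture of [AFM1]. Its proof follows the strategy of [AFM1, AFM2], which is to place abelian projections in $A_1$, but it needs no bundles. Theorem B shows that the hypothesis is optimal for separable algebras. Separability is needed there, as the hyperfinite II$_1$ factor shows.

Theorem C is the main result. It gives $A_3\ne A_2$, and it shows that no fixed number of iterations, finite or transfinite, suffices for all C\*-algebras. Unitisation does not change $A_1$, so the examples can be made unital.

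## 2. Preliminaries

Put $W=I(A)$, with centre $Z(W)$. We use the following standard facts.

**(P1)** $W$ is a unital monotone complete C\*-algebra. A unital completely positive (ucp) map $W\to W$ fixing $A$ is the identity. A ucp map on $W$ that restricts to a faithful representation of $A$ is completely isometric [H]. By Arveson's theorem, a nondegenerate representation of a C\*-subalgebra $B\subset W$ extends to a ucp $B$-bimodule map on $W$.

**(P2)** Let $A\subset B\subset W$ be a C\*-algebra, so that $I(B)=W$. An essential ideal $J$ of $B$ has zero left and right annihilators in $W$, and $M(J)=\{x\in W:xJ+Jx\subset J\}$. The closure of the union of these algebras is $M_{\rm loc}(B)$ [FP, §4].

**(P3)** In $W$, $\sup y^*a_\iota y=y^*(\sup a_\iota)y$ for bounded increasing nets. If projections $q_\iota$ satisfy $q_\iota y=0$, then $(\sup q_\iota)y=0$. If $(z_i)$ are orthogonal central projections with supremum $1$ and $(z_iy_i)$ is bounded, there is a unique element $y=\sum z_iy_i$ with $z_iy=z_iy_i$ for all $i$, and $\|y\|=\sup\|z_iy_i\|$. If $e$ is a projection and $eWe$ is commutative, then $eWe=Z(W)e$. See [B, SW].

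An element $d\in A_+$ is *abelian* if $\overline{dAd}$ is commutative. Equivalently, $\pi(d)$ has rank at most one for every irreducible representation $\pi$. The algebra $A$ has an essential postliminal ideal exactly when each nonzero ideal contains a nonzero abelian element [P, §§6.1–6.2]. We also use Kaplansky's theorem that a noncommutative C\*-algebra contains an element $v$ with $\|v\|=1$ and $v^2=0$.

The next lemma is known in substance (compare [AM2]).

**Lemma 1.**

(a) *Elements of $W$ commuting with $A$ are central. For an ideal $K$ of $A$, the multiplier $z_K=(1,0)$ of $K\oplus K^\perp$ is a central projection of $W$, and $yK=0$ if and only if $yz_K=0$.*

(b) *Let $J$ be an ideal of a C\*-algebra $B$ with $A\subset B\subset W$. If $J\neq0$, then $J\cap A\ne0$. Moreover, $J$ is essential in $B$ if and only if $J\cap A$ is essential in $A$.*

(c) *Let $y\in W$. Suppose that for every $\varepsilon>0$ and every central projection $z\ne0$ there are a central projection $0\ne z'\le z$ and $b\in A_1$ with $\|z'(y-b)\|<\varepsilon$. Then $y\in A_1$. In particular, $Z(W)\subset A_1$.*

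*Proof.* (a) Apply (P1) to conjugation by unitaries commuting with $A$, and apply (P2) to the essential ideal $K\oplus K^\perp$.

(b) If $J\cap A=0$, a faithful nondegenerate representation of $B/J$ is faithful on $A$. By (P1) it is isometric on $B$, so $J=0$.

Now put $K=J\cap A$. If $K$ is essential, then so is $J$, by (P2). Conversely, the ideal $J\cap(1-z_K)W$ of $B$ meets $A$ trivially, so it is zero. If $J$ is essential, it follows that $K^\perp\subset B\cap(1-z_K)W=0$.

(c) Zorn's lemma gives orthogonal central projections $z_i$ with supremum $1$, essential ideals $K_i$ of $A$, and $b_i\in M(K_i)$ with $\|z_i(y-b_i)\|<\varepsilon$. The element $\sum z_ib_i$ is within $\varepsilon$ of $y$, and it multiplies the closed sum $K$ of the ideals $K_i\cap z_iW$.

It remains to see that $K$ is essential. If $L\ne0$ is an ideal of $A$, then $z_Lz_i\neq0$ for some $i$. By (b), the ideal $L'=K_i\cap z_Lz_iW\subset K$ is nonzero. By (a), $L'L\ne0$. ∎

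## 3. Proof of Theorem A

**Proposition 2.** *Let $A$ be any C\*-algebra, let $d\in A_+$ be abelian, and let $e$ be its support projection in $W$. Then $We\subset A_1$.*

*Proof.* We first show that $eWe$ is commutative. Extend each irreducible representation $\pi$ of $A$ to a ucp map on $W$. The direct sum of the extensions is completely isometric by (P1). It maps $\overline{dWd}$ into the commutative algebra $\prod_\pi\pi(d)B(H_\pi)\pi(d)$. Hence a row and a column with the same entries from $\overline{dWd}$ have the same norm.

If $v^2=0$ and $\|v\|=1$, the row with entries $v,v^*v$ has norm $1$, while the column has norm $\sqrt2$. So $\overline{dWd}$ is commutative. Therefore $xd^2y=yd^2x$ for all $x,y\in eWe$. Taking $y=e$ shows that $d^2$ is central in $eWe$, and then $xy=yx$ follows. Thus $eWe=Z(W)e$.

By Lemma 1(c), $E=A_1\cap We$ is a $Z(W)$-module. It contains $Ad$. Choose a maximal family $(v_\iota)$ of nonzero partial isometries in $E$ with orthogonal range projections. For finite $S$ put $q_S=\sum_{\iota\in S}v_\iota v_\iota^*$, and let $q=\sup q_S$.

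Let $\xi\in We$. Since $v_\iota^*\xi\in Z(W)e$, we have $q_S\xi\in E$. The net $\xi^*(q-q_S)\xi$ lies in $Z(W)e$ and decreases to $0$. So if $z$ is a central projection with $ze\neq0$, some member of the net fails to dominate $\varepsilon^2ze$. This gives $S$ and a central projection $0\ne z'\le z$ with
$$\|z'(q\xi-q_S\xi)\|<\varepsilon .$$
If $ze=0$, this estimate holds with $z'=z$. Lemma 1(c) now gives $q\xi\in E$.

Suppose that $\xi\in E$ and $\eta=(1-q)\xi\ne0$. Then $\eta\in E$ and $\eta^*\eta\in Z(W)e$. So a suitable central multiple of $\eta$ is a nonzero partial isometry, contradicting maximality.

Hence $(1-q)K=0$, where $K$ is the ideal of $A$ generated by $d$. By Lemma 1(a), $e\le z_K\le q$. Since $z_K$ is central, every $\xi\in We$ satisfies $\xi=q\xi\in A_1$. ∎

*Proof of Theorem A.* Let $J$ be the ideal of $W$ generated by the abelian elements of $A$. For $d,e$ as above and $x,y\in W$, Proposition 2 gives $xdy=(xd)(y^*e)^*\in A_1$. So $J\subset A_1$. By hypothesis $J\cap A$ is essential in $A$, so $J$ is an essential ideal of $A_1$. By (P2), $W=M(J)\subset A_2$. ∎

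## 4. Proof of Theorem B

Only (3)⇒(1) remains. Let $A$ be separable. Say that a state $\phi$ of $W$ *lives on* a C\*-subalgebra $H$ if $\|\phi|_H\|=1$. In that case $\phi(yh_\iota)\to\phi(y)$ for all $y\in W$ and every approximate unit $(h_\iota)$ of $H$.

Call $y\in W$ *determined* if there is a countable family $\mathcal K$ of essential ideals of $A$ such that $\phi(y)=\psi(y)$ whenever the states $\phi,\psi$ agree on $A$ and live on every member of $\mathcal K$.

**Step 1: every element of every $A_\alpha$ is determined.** The determined elements form a closed subspace containing $A$, so only the successor step needs proof. Suppose that all elements of $A_\alpha$ are determined. Let $y\in M(J)$, with $J$ essential in $A_\alpha$. The essential ideal $K=J\cap A$ has a countable approximate unit $(h_n)$. Each $yh_n$ is determined, and $\phi(y)=\lim\phi(yh_n)$ for states living on $K$. So $y$ is determined.

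Assume now that (1) fails. Fix a nonzero ideal $N$ with no nonzero abelian elements. Choose a dense sequence $(b_n)$ in $A_{\rm sa}$ in which every term recurs infinitely often. Since $\operatorname{Prim}A$ is second countable, we can also choose nonzero ideals $L_n$ such that every nonzero ideal contains $L_n$ for infinitely many $n$. Write $\langle X\rangle$ for the ideal of $A$ generated by $X$.

**Step 2.** *For every $n$ and every nonzero hereditary subalgebra $H\subset N$, there are a nonzero hereditary subalgebra $H'\subset H$ and positive norm-one elements $h,a\in H$ such that:*

* *$h$ acts as a unit on $H'$, $ah=0$, and $\langle a\rangle=\langle H'\rangle$;*
* *$h\in L_n\cup L_n^\perp$;*
* *the values $\phi(b_n)$, for $\phi$ living on $H'$, lie in an interval of length $1/n$.*

We call such a triple $(H',h,a)$ an *$n$-triple in $H$*.

To find one, first shrink $H$ so that it lies in $L_n$ or in $L_n^\perp$. Put $b=b_n+\|b_n\|+1$, and let $\lambda\geq1$ be the supremum of $\phi(b)$ over the states living on $H$. Then $cbc\le\lambda c^2$ for every $c\in H_+$. Given $0<\delta<1$, take $c$ from an approximate unit of $H$ with $\|cbc\|>\lambda-\delta$.

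A state $\phi$ living on the hereditary subalgebra generated by $(cbc-(\lambda-\delta))_+$ satisfies $\phi(cbc)\ge\lambda-\delta$. Hence $\phi((1-c)^2)\le\phi(1-c^2)\le\delta$, and
$$\lambda-\delta-2\|b\|\sqrt\delta\le\phi(b)\le\lambda .$$
So, shrinking $H$ again, we may assume that $H$ itself satisfies the third condition.

Since $H$ is noncommutative, it contains $v$ with $v^2=0$ and $\|v\|=1$. Take $h=\min(2v^*v,1)$ and $a=(2vv^*-1)_+$, and let $H'$ be the hereditary subalgebra generated by $(2v^*v-1)_+$.

**Step 3: a tree of triples.** Start with $N$ at level $0$. The children of a node at level $n-1$ with subalgebra $H$ are a maximal family of $n$-triples in $H$ whose ideals $\langle H'\rangle$ are pairwise orthogonal.

Every nonzero ideal inside $\langle H\rangle$ meets $H$. By maximality, the ideals of the children therefore have essential sum in $\langle H\rangle$. By induction, so do the ideals of the descendants at any fixed level. The elements $a$ at distinct nodes are orthogonal. For comparable nodes this follows from $aH'=0$, and for incomparable nodes the elements lie in orthogonal ideals.

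Suppose that $A_\alpha$ is an AW\*-algebra. Then it contains a projection $y$ with $ya=a$ at all even levels and $ya=0$ at all odd levels. Let $\mathcal K$ witness that $y$ is determined.

Given a node with subalgebra $H$ and an ideal $K\in\mathcal K$, choose $m$ larger than the level of the node with $L_m\subset\langle H\rangle\cap K$. Some descendant $(H',h,a)$ at level $m$ has $\langle H'\rangle\cap L_m\ne0$. Then $h\notin L_m^\perp$, so $h\in K$. Repeating this, we obtain a branch $(H_n,h_n,a_n)_{n\ge1}$ such that every $K\in\mathcal K$ contains some $h_m$.

Choose states $\phi_n$ of $W$ with $\phi_n(a_n)=1$. For $n>m$, the state $\phi_n$ lives on $H_m$. Hence $\phi_n(h_m)=1$, and $\phi_n(b_m)$ lies in a fixed interval of length $1/m$. It follows that $(\phi_n)$ converges pointwise on $A$. Weak\* cluster points of $(\phi_{2n})$ and of $(\phi_{2n+1})$ therefore agree on $A$ and live on every $K\in\mathcal K$. Their values at $y$ are $1$ and $0$, a contradiction. ∎

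## 5. Proof of Theorem C

The algebra $F$ is a graph algebra of the just-infinite kind studied in [GMR, R], with multiplicities that encode a tree. We do not compute $A_\alpha$. Instead we trap it between two explicit hierarchies, $\mathcal D_\alpha\subset A_\alpha\subset\overline{\mathcal R_\alpha}$ for $\alpha\geq1$, and then separate their levels.

### 5.1 The algebra

Make $\mathbb N=\{1,2,\dots\}$ into a tree by giving each $k\ge2$ a parent smaller than $k$, in such a way that every node has infinitely many children. Write $j\prec k$ if $j$ is a proper ancestor of $k$, and put $C_j=\{k:j\preceq k\}$. Any two of these *cones* are nested or disjoint. Let $G_n$ be the set of $\preceq$-minimal elements of $\{k:k\ge n\}$. The cones $C_g$, $g\in G_n$, partition $\{k:k\ge n\}$.

Define a directed graph with vertices $0,1,2,\dots$, with $m(j,k)$ edges from $j$ to $k$ when $j<k$, and with no other edges. Paths are finite, and vertices count as paths of length zero. Let $D_j$ be the number of paths ending at $j$. Recursively, for $k\ge1$ and $1\le j<k$, put
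$$c_j=2^jD_j,\qquad N_k=2^k\prod_{1\le j<k}c_j,$$
$$m(0,k)=N_k,\qquad m(j,k)=\begin{cases}N_k/c_j&\text{if }j\prec k,\\ 1&\text{otherwise.}\end{cases}$$

For $n,k\ge1$, let $t_n(k)$ be the number of paths from $n$ to $k$, divided by $N_k$. For $k>n$, sorting paths by their last edge gives
$$N_kt_n(k)\le\sum_{n\le j<k}D_j\,m(j,k)\le\sum_{1\le j<k}D_j+N_k\sum_{j\ge n,\ j\prec k}2^{-j}.$$
Also $\sum_{1\le j<k}D_j\le\prod_{1\le j<k}c_j=2^{-k}N_k$. Thus $t_n(k)\le\sum_{j\ge n,\ j\preceq k}2^{-j}$, and this bound is clear for $k\le n$ as well. Consequently, for $L\geq n$,
$$t_n(k)\le2^{-L}\qquad\text{whenever }k\notin C_n\cup\dots\cup C_L.\tag{1}$$

Write $r(\mu)$ for the endpoint of a path $\mu$. On $\ell^2(\text{paths})$, define $s_\mu\delta_\nu=\delta_{\mu\nu}$ if $\nu$ starts at $r(\mu)$, and $s_\mu\delta_\nu=0$ otherwise. For a vertex $j$, write $e_j=s_j$. Then $s_\mu^*s_\mu=e_{r(\mu)}$, and $s_\mu^*s_\nu=0$ unless one of $\mu,\nu$ is an initial segment of the other. So
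$$F^{(L)}=\operatorname{span}\{s_\mu s_\nu^*:r(\mu)=r(\nu)\le L\}$$
is a finite-dimensional C\*-algebra, and $F=\overline{\bigcup_LF^{(L)}}$ is a separable AF algebra.

Let $\Delta$ be any Stonean space, and let $\mathbb B$ be the complete Boolean algebra of projections of $C(\Delta)$. Put
$$A=C(\Delta)\otimes F,\qquad W=I(A).$$
We regard $F$ as a subalgebra of $A$, and $C(\Delta)\subset M(A)$ as a subalgebra of $Z(W)$. A *partition* is an orthogonal family in $\mathbb B$ with supremum $1$; zero members are allowed. For part 1 of Theorem C, $\Delta$ is a point and partitions can be ignored.

**Lemma 3.** *Every nonzero ideal of $A$ contains $ze_n$ for some $0\ne z\in\mathbb B$ and $n\ge1$. An ideal $J$ of $A_\alpha$ is essential if and only if there are a partition $(z_i)$ and integers $n_i\ge1$ with $z_ie_{n_i}\in J$ for all $i$.*

*Proof.* A nonzero ideal of $A$ contains a nonzero element $b=\sum f_{\mu\nu}s_\mu s_\nu^*$ of some $C(\Delta)\otimes F^{(L)}$. Choose $f_{\mu\nu}\ne0$ with $r(\mu)$ minimal, and choose an edge $\gamma$ from $r(\mu)$ to $L+1$. Then $s_{\mu\gamma}^*bs_{\nu\gamma}=f_{\mu\nu}e_{L+1}$. Multiplying by a suitable function proves the first assertion.

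For the second, Lemma 1(b) lets us assume $\alpha=0$. An ideal containing $ze_n$ contains $ze_k$ for all $k\ge n$, because $m(n,k)\geq1$ for $k>n$. With the first assertion, this proves sufficiency. For necessity, take a maximal orthogonal family of nonzero $z_i$ such that $z_ie_{n_i}\in J$ for some $n_i$. If $z=1-\sup z_i\neq0$, the first assertion applied to $J\cap zA$ contradicts maximality. ∎

In particular, $F$ is prime. Being separable, it is primitive.

It also follows that suprema in $\mathbb B$ agree with suprema in $W$. Indeed, let $z=\sup_{\mathbb B}z_\iota$, and choose a partition each of whose members lies below $1-z$ or below some $z_\iota$. Then $z-\sup_Wz_\iota$ annihilates the corresponding essential ideal, so it is zero.

Let $q_{jk}=\sum s_\gamma s_\gamma^*$, the sum being over the edges from $j$ to $k$. These projections are pairwise orthogonal. For $T\subset\mathbb N$, define in $W$
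$$p_k=q_{0k},\qquad p_T=\sup_{k\in T}p_k,\qquad P_j=p_{C_j}.$$

**Lemma 4.** *$P_j$ belongs to the ideal of $A_1$ generated by $e_j$.*

*Proof.* For $k\succ j$, split the $N_k$ edges from $0$ to $k$ into $c_j$ sets of size $m(j,k)$. Matching each set with the edges from $j$ to $k$ gives partial isometries $v_{k,1},\dots,v_{k,c_j}\in p_kFq_{jk}$ with $\sum_iv_{k,i}v_{k,i}^*=p_k$.

Let $K$ be the essential ideal of $A$ generated by $e_{j+1}$. It is the closed span of the elements $fs_\mu s_\nu^*$ with $f\in C(\Delta)$ and $r(\mu)=r(\nu)>j$. For such $\mu$, each of $p_ks_\mu$ and $q_{jk}s_\mu$ is nonzero for at most one $k$. The partial sums of $\sum_{k\succ j}v_{k,i}$ are contractions, so this series converges strictly to some $v_i\in M(K)\subset A_1$. Then
$$P_j=p_j+\sum_{i=1}^{c_j}v_ie_jv_i^*,$$
since both sides act in the same way on $K$. Finally, $p_j$ is a finite sum of terms $s_\gamma e_js_\gamma^*$. ∎

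### 5.2 The basic projections

Let $E_k$ be the set of the $N_k$ edges from $0$ to $k$. For $k\prec l$ we have $m(k,l)\ge N_k$, so we can fix an injection $\gamma\mapsto\gamma^l$ from $E_k$ into the edges from $k$ to $l$. In analogy with a maximally entangled vector, put
$$w_{kl}=N_k^{-1/2}\sum_{\gamma\in E_k}s_{\gamma\gamma^l},\qquad u_{kl}=w_{kl}w_{kl}^*\qquad(k\prec l).$$
Then $w_{kl}^*w_{kl}=e_l$, and the $u_{kl}$ are pairwise orthogonal projections with $u_{kl}\le p_k$. In $W$, put
$$u=\sup_{k\prec l}u_{kl},\qquad y_{k,L}=\sup\{u_{kl}:l\succ k,\ l>L\}.$$

The next lemma says that $p_ku$ is far from $A$, although its tails act with small norm on elements of $Ae_n$ when $t_n(k)$ is small.

**Lemma 5.** *Let $k,n\ge1$.*

(a) *$\|zp_ku-b\|\ge\frac12$ for all $0\ne z\in\mathbb B$ and $b\in A$.*

(b) *For $\eta\in p_kAe_n$ and $\varepsilon>0$, there is $L$ with $\eta^*y_{k,L}\eta\le t_n(k)\,\eta^*\eta+\varepsilon$.*

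*Proof.* (a) We may assume $b\in C(\Delta)\otimes F^{(L)}$. Choose $l\succ k$ with $l>L$, and put $w=w_{kl}$. Since $N_k$ is even, we can obtain $w'$ from $w$ by changing the signs of exactly half of its summands. Then $p_kuw=w$ and $uw'=0$.

If $r(\mu)=r(\nu)\le L$, then $s_\mu s_\nu^*s_{\gamma\gamma^l}$ is either zero or $s_\sigma$ for a path $\sigma$ with last edge $\gamma^l$. Hence $s_{\delta\delta^l}^*bs_{\gamma\gamma^l}=0$ for distinct $\gamma,\delta\in E_k$, and so $w^*bw=w'^*bw'$. Therefore
$$ze_l=w^*(zp_ku-b)w-w'^*(zp_ku-b)w',$$
which proves (a).

(b) Finite sums $\sum z_i\eta_i$, with orthogonal $z_i\in\mathbb B$ and $\eta_i\in p_kF^{(L)}e_n$ for some $L$, are dense in $p_kAe_n$. So it suffices to prove $\eta^*y_{k,L}\eta\le t_n(k)\eta^*\eta$ for $\eta\in p_kF^{(L)}e_n$.

Such an $\eta$ is a linear combination of terms $s_\mu s_\nu^*$ in which $\mu$ begins with an edge of $E_k$, $\nu$ starts at $n$, and $r(\mu)=r(\nu)\le L$. Let
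$$\eta_0=\sum_{\gamma,\nu}\lambda_{\gamma\nu}s_\gamma s_\nu^*$$
be the part in which $\mu$ has length one. Here $\nu$ runs over the $N_kt_n(k)$ paths from $n$ to $k$. Let $\rho\in M_{N_k}$ be the projection onto the column space of $(\lambda_{\gamma\nu})$, so that $\operatorname{Tr}\rho\le N_kt_n(k)$. The projection $R=\sum_{\gamma,\delta\in E_k}\rho_{\gamma\delta}s_\gamma s_\delta^*$ satisfies $R\eta_0=\eta_0$.

It follows that $(1-R)\eta$ is a combination of terms $s_\mu s_\nu^*$ in which $\mu$ has a second edge, ending at a vertex $\le L$. Hence $y_{k,L}\eta=y_{k,L}R\eta$. On the other hand,
$$w_{kl}^*Rw_{kl}=N_k^{-1}(\operatorname{Tr}\rho)\,e_l,\qquad w_{kl}^*Rw_{kl'}=0\quad(l\ne l').$$
So $\|RyR\|=\|yRy\|\le t_n(k)$ for every finite sum $y=\sum_l u_{kl}$. By (P3), $Ry_{k,L}R\le t_n(k)$. Thus $\eta^*y_{k,L}\eta=\eta^*Ry_{k,L}R\eta\le t_n(k)\eta^*\eta$. ∎

### 5.3 Two hierarchies

For $X\subset W$, let $X^+$ be the set of those $\xi\in W$ for which there are a partition $(z_i)$ and integers $n_i\geq1$ such that
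$$z_iP_j\xi\in X\qquad\text{for all }i\text{ and all }j\ge n_i.$$
We call $(z_i,n_i)$ a *witness* for $\xi$.

Let $\mathcal D$ be the set of projections $\sup_{k\prec l}z_{kl}u_{kl}$ with $z_{kl}\in\mathbb B$. This is a complete Boolean algebra with unit $u$, whose products and suprema in $W$ are computed coefficientwise. Its elements commute with every $p_T$. Define
$$\mathcal R_0=\{\xi\in W:p_k\xi\in A\text{ for all }k\},$$
$$\mathcal D_0=\Big\{\sup z_{kl}u_{kl}:\text{for each }k,\text{ only finitely many }z_{kl}\text{ are nonzero}\Big\}.$$
Put $\mathcal R_{\alpha+1}=\mathcal R_\alpha^+$ and $\mathcal D_{\alpha+1}=\mathcal D\cap\mathcal D_\alpha^+$, and take unions at limit ordinals. An immediate induction gives the following properties.

* $\mathcal R_\alpha$ is stable under left multiplication by $zp_T$ (for $z\in\mathbb B$, $T\subset\mathbb N$) and under right multiplication by $A$.
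* $\mathcal D_\alpha$ is stable under multiplication by $zp_T$ and by elements of $\mathcal D$.

In particular, both hierarchies increase with $\alpha$.

**Proposition 6.** *$A_\alpha\subset\overline{\mathcal R_\alpha}$ for every $\alpha$.*

*Proof.* The initial and limit steps are clear. For the successor step, let $\xi\in M(J)$ with $J$ essential in $A_\alpha$. Choose $(z_i,n_i)$ as in Lemma 3.

If $\alpha=0$, then $z_ip_k\in J$ for $k\ge n_i$, and so $z_ip_k\xi\in A$. Thus $\xi\in\mathcal R_1$.

Let $\alpha\ge1$ and $\varepsilon>0$. For $g\in G_{n_i}$, Lemma 4 gives $z_iP_g\in J$, so $z_iP_g\xi\in A_\alpha$. By induction,
$$z_iP_g\xi=\xi_{ig}+\zeta_{ig},\qquad \xi_{ig}\in\mathcal R_\alpha,\quad\|\zeta_{ig}\|\le2^{-g}\varepsilon .$$
We may assume that both summands lie in $z_iP_gW$. The element $\zeta=\sum_iz_i\sum_{g\in G_{n_i}}\zeta_{ig}$ has norm at most $\varepsilon$. If $j\ge n_i$, then $C_j\subset C_g$ for some $g\in G_{n_i}$, and $z_iP_j(\xi-\zeta)=P_j\xi_{ig}\in\mathcal R_\alpha$. Hence $\xi-\zeta\in\mathcal R_{\alpha+1}$. ∎

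The estimate of Lemma 5(b) passes up the hierarchy with no loss in the constant.

**Lemma 7.** *Let $n\geq1$, $T\subset\mathbb N$ and $\tau>0$ satisfy $t_n(k)\le\tau$ for all $k\in T$. Let $\xi\in\mathcal R_\alpha$ with $\xi=p_T\xi e_n$, and let $\varepsilon>0$. Then there is $a\in\mathcal D_\alpha$ such that*
$$\xi^*(u-a)\xi\le\tau\,\xi^*\xi+\varepsilon .$$

*Proof.* Let $\alpha=0$. For $k\in T$, Lemma 5(b) applied to $p_k\xi$ gives $L_k$ with
$$\xi^*y_{k,L_k}\xi\le\tau\,\xi^*p_k\xi+2^{-k}\varepsilon .$$
Put $a=\sup\{u_{kl}:k\in T,\ l\succ k,\ l\le L_k\}\in\mathcal D_0$. Then $p_T(u-a)$ is the supremum of the orthogonal projections $y_{k,L_k}$, $k\in T$. Summing the inequalities over finite subsets of $T$ and using (P3) proves the claim.

Limit steps are trivial. Let $\xi\in\mathcal R_{\alpha+1}$ have witness $(z_i,n_i)$. For $g\in G_{n_i}$, apply the induction hypothesis to $z_iP_g\xi$ and multiply the result by $z_i$. This gives $a_{ig}\in\mathcal D_\alpha$ with
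$$\xi^*z_iP_g(u-a_{ig})\xi\le\tau\,\xi^*z_iP_g\xi+2^{-g}\varepsilon z_i.\tag{2}$$
Define $a\in\mathcal D$ by
$$u-a=\sup_i\ \sup_{g\in G_{n_i}}z_iP_g(u-a_{ig}).$$
If $j\ge n_i$, choose $g\in G_{n_i}$ with $C_j\subset C_g$. Then $z_iP_ja=z_iP_ja_{ig}\in\mathcal D_\alpha$. So $a\in\mathcal D_{\alpha+1}$. The projections $z_iP_g$ are pairwise orthogonal, so summing (2) over finite sets of pairs $(i,g)$ and using (P3) finishes the proof. ∎

**Proposition 8.** *$\mathcal D_\alpha\subset A_\alpha$ for every $\alpha\ge1$.*

*Proof.* Let $x\in\mathcal D_1$ have witness $(z_i,n_i)$. Let $K$ be the essential ideal of $A$ generated by the $z_ie_{n_i}$. It is the closed span of the sets $z_is_\mu A$ with $r(\mu)\ge n_i$. For such $\mu$ we claim that $xz_is_\mu\in A$.

If $\mu$ does not start at $0$, then $xs_\mu=0$. Otherwise $s_\mu=p_ks_\mu$ for some $k$. If $k\ge n_i$, then $z_iP_kx\in\mathcal D_0$, so $xz_ip_k\in A$. If $k<n_i$, then $\mu$ has a second edge, so $u_{kl}s_\mu\ne0$ for at most one $l$. In each case the claim follows.

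Hence $xz_is_\mu=(xz_is_\mu)z_ie_{r(\mu)}\in K$. Since $x=x^*$, we get $x\in M(K)\subset A_1$.

Limit steps are trivial. Assume the result for some $\alpha\ge1$, and let $x\in\mathcal D_{\alpha+1}$ have witness $(z_i,n_i)$. We show that $x$ multiplies the essential ideal of $A_\alpha$ generated by the $z_ie_{n_i}$. Fix $z=z_i$ and $n=n_i$. It suffices to show that $x\xi\in A_\alpha$ for every contraction $\xi\in A_\alpha ze_n$, because then $x\xi=(x\xi)ze_n$ lies in that ideal.

Let $L\ge n$, and put $\varepsilon=2^{-L}$ and $T=\mathbb N\setminus(C_n\cup\dots\cup C_L)$. By (1), $t_n\le\varepsilon$ on $T$. By Proposition 6 and the stability properties, there is $\xi'=p_T\xi'e_n\in\mathcal R_\alpha$ with $\|\xi'-p_T\xi\|\le\varepsilon$. Lemma 7 gives $a\in\mathcal D_\alpha$ with
$$\|(u-a)\xi'\|^2\le\varepsilon(1+\varepsilon)^2+\varepsilon .$$
Put
$$b=zx(1-p_T)+xap_T .$$
The first term is a finite sum of elements $zP_jx\in\mathcal D_\alpha$ with $n\le j\le L$. The second term lies in $\mathcal D_\alpha$. So $b\in A_\alpha$ by induction. Moreover,
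$$\|x\xi-b\xi\|=\|x(u-a)p_T\xi\|\le\varepsilon+\big(\varepsilon(1+\varepsilon)^2+\varepsilon\big)^{1/2}.$$
Letting $L\to\infty$ gives $x\xi\in A_\alpha$. ∎

### 5.4 Separating the levels

Given an infinite cardinal $\kappa$, we choose $\Delta$ with the following property.

$(*)$ *For every ordinal $0<\alpha<\kappa^+$ there are partitions $(z_{m,\beta})_{\beta<\alpha}$, indexed by $m\in\mathbb N$, such that for each $0\neq z\in\mathbb B$ and $\beta<\alpha$ one has $zz_{m,\beta}\ne0$ for infinitely many $m$.*

For $\kappa=\aleph_0$, let $\Delta$ be a point. List the ordinals below $\alpha$ as $(\beta_m)$, each infinitely often. Put $z_{m,\beta}=1$ if $\beta=\beta_m$, and $z_{m,\beta}=0$ otherwise.

For larger $\kappa$, let $\Delta$ be the Stone space of the usual collapsing algebra, that is, of the regular open subsets of $\kappa^{\mathbb N}$ with $\kappa$ discrete. Choose a surjection $\sigma:\kappa\to\alpha$ and put $z_{m,\beta}=\{f:\sigma(f(m))=\beta\}$. Property $(*)$ holds because a basic open set restricts only finitely many coordinates.

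**Proposition 9.** *Assume $(*)$. For all $\alpha<\kappa^+$ and $j\in\mathbb N$ there is a projection $x_{\alpha,j}\le P_j$, belonging to $\mathcal D_\theta$ for some ordinal $\theta\geq1$, such that*
$$\|zx_{\alpha,j}-\xi\|\ge\tfrac12\qquad\text{for all }0\ne z\in\mathbb B\text{ and }\xi\in\mathcal R_\alpha .$$

*Proof.* Put $x_{0,j}=p_ju$. It lies in $\mathcal D_1$, since $P_ix_{0,j}=0$ for $i>j$. If $\xi\in\mathcal R_0$, then $p_j\xi\in A$, so Lemma 5(a) gives the estimate.

Let $\alpha>0$, and let $j_1<j_2<\cdots$ be the children of $j$. Using $(*)$, put
$$x=x_{\alpha,j}=\sup_{m\in\mathbb N,\ \beta<\alpha}z_{m,\beta}\,x_{\beta,j_m}.$$
Choose $\theta$ such that all the $x_{\beta,j_m}$ lie in $\mathcal D_\theta$. The partition $(z_{m,\beta})_\beta$ shows that $P_{j_m}x\in\mathcal D_{\theta+1}$. For $i>j$, the cone $C_i$ is disjoint from $C_j$ or lies in some $C_{j_m}$. So $P_ix\in\mathcal D_{\theta+1}$ for all $i>j$, and $x\in\mathcal D_{\theta+2}$.

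Let $z\ne0$ and $\xi\in\mathcal R_\alpha$. Then $\xi\in\mathcal R_{\beta+1}$ for some $\beta<\alpha$. So there are $0\ne z'\le z$ and $n$ with $z'P_i\xi\in\mathcal R_\beta$ for all $i\ge n$. By $(*)$, choose $m$ with $j_m\ge n$ and $z''=z'z_{m,\beta}\ne0$. Multiplying by $z''P_{j_m}$ and using the induction hypothesis, we get
$$\|zx-\xi\|\ge\|z''x_{\beta,j_m}-z''P_{j_m}\xi\|\ge\tfrac12.\qquad∎$$

*Proof of Theorem C.* Choose $\Delta$ as above, and let $\alpha<\kappa^+$. By Propositions 8 and 9, $x_{\alpha,1}\in A_\theta$ for some $\theta$. By Propositions 6 and 9, $x_{\alpha,1}\notin A_\alpha$. If $A_{\alpha+1}=A_\alpha$, the tower would be constant from $\alpha$ on, which contradicts these two facts. This proves part 2. The case $\kappa=\aleph_0$, where $A=F$, is part 1. ∎
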